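\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C {\mathbb{C}}
\def\Z {\mathbb{Z}}
\def\Q {\mathbb{Q}}
\def\P {\mathbb{P}}
\def\F {\mathbb{F}}
\def\HH {\mathbb{H}}
\def\OO {\mathcal{O}}
\def\GL {\mathrm{GL}}
\def\PGL {\mathrm{PGL}}
\def\SL {\mathrm{SL}}
\def\PSL {\mathrm{PSL}}
\def\A {\mathrm{A}}
\def\SS {\mathrm{S}}
\def\HaJ {\mathrm{HaJ}}
\def\PSp {\mathrm{PSp}_4(\F_3)}
\def\lct {\mathrm{lct}}
\def\mult {\mathrm{mult}}
\def\le {\leqslant}
\def\ge {\geqslant}

\title{Sharp thresholds for exceptional quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

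\begin{abstract}
We sharpen the exceptionality criterion of Cheltsov and Shramov. A quotient singularity of dimension at most seven is exceptional if and only if the corresponding equivariant $\alpha$-invariant is at least $4/3$, and this constant is optimal. We compute this invariant for all four-dimensional exceptional quotient singularities and for the Hall--Janko group. For the Horrocks--Mumford group we express it through the Waldschmidt constant of thirty points.
\end{abstract}

\maketitle

\tableofcontents

We work over the field $\C$.

\section{Introduction}
\label{section:intro}

Let $G\subset\GL_{n+1}(\C)$ be a finite group, where $n\ge 1$, and let $\bar G$ be its image in $\PGL_{n+1}(\C)$. Tian's invariant $\alpha_{\bar G}(\P^n)$, which comes from the theory of K\"ahler--Einstein metrics \cite{Ti87}, coincides with the following algebraic number (see \cite[Theorem~1.14]{CS11a}).

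\begin{definition}
Let $\mu(\bar G)$ be the infimum of the degrees of $\bar G$-invariant effective $\Q$-divisors $D$ on $\P^n$ for which $(\P^n,D)$ is not Kawamata log terminal. Put $\lct(\P^n,\bar G)=\mu(\bar G)/(n+1)$.
\end{definition}

This number also detects the exceptional singularities of Shokurov \cite{Sho00}. If $G$ contains no reflections, then $\C^{n+1}/G$ is exceptional exactly when $(\P^n,D)$ is Kawamata log terminal for all $\bar G$-invariant effective $\Q$-divisors $D$ of degree $n+1$ (see \cite[Theorem~3.17]{CS11a}). Extending the work of Markushevich and Prokhorov \cite{MP99}, Cheltsov and Shramov proved the following.

\begin{theorem}[{\cite[Theorem~1.22]{CS11a}}]
\label{theorem:CS}
Assume that $n\le 4$ and $G$ contains no reflections. Then $\C^{n+1}/G$ is exceptional if and only if $\lct(\P^n,\bar G)\ge (n+2)/(n+1)$, and if and only if $G$ is a primitive group without semi-invariants of degree at most $n+1$.
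\end{theorem}

They also listed the groups that occur. In \cite{CS11b} they showed that for $n=5$ there are two such groups $\bar G$, both with $\lct(\P^5,\bar G)\ge 7/6$, and that for $n=6$ there are none. The bound $(n+2)/(n+1)$ is attained by the Klein group for $n=2$ (see \cite{Ch08}). We show that it is not sharp for $n=3,4,5$, and we find the exact threshold for most of the groups. One of the answers involves the following notion.

\begin{definition}
The \emph{Waldschmidt constant} $w(Z)$ of a closed subset $Z\subsetneq\P^n$ is the infimum of the degrees of effective $\Q$-divisors that have multiplicity at least $1$ along every component of $Z$.
\end{definition}

Let $\Sigma\subset\P^4$ be the set of $30$ points that have non-trivial stabilizer in the projective Heisenberg group $\Z_5^2$. Our main result is the following.

\begin{theorem}
\label{theorem:main}
Assume that $n\le 6$ and $G$ contains no reflections. Then $\C^{n+1}/G$ is exceptional if and only if
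$$
\lct\big(\P^n,\bar G\big)\ge\frac43.
$$
For the groups that give exceptional singularities, the thresholds are as follows.
\begin{center}\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|}
\hline
$n$ & $\bar G$ & $\lct(\P^n,\bar G)$\\
\hline
$1$ & $\A_4$, $\SS_4$, $\A_5$ & $2$, $3$, $6$, respectively\\
\hline
$2$ & $\PSL_2(\F_7)$ & $4/3$\\
 & $\A_6$, $\Z_3^2\rtimes Q_8$, $\Z_3^2\rtimes\SL_2(\F_3)$ & $2$\\
\hline
$3$ & $\A_6$ & $36/19$\\
 & $\SS_6$, $\A_7$, $\Z_2^4.\A_5$, $\Z_2^4.\SS_5$, $\Z_2^4.\A_6$, $\Z_2^4.\SS_6$ & $2$\\
 & $\PSp$ & $5/2$\\
\hline
$4$ & $\Z_5^2\rtimes\SL_2(\F_3)$ & in $[3/2,\,4w(\Sigma)/5]$\\
 & $\Z_5^2\rtimes\SL_2(\F_5)$ & $4w(\Sigma)/5$\\
\hline
$5$ & $\A_7$ & in $[4/3,\,2]$\\
 & the Hall--Janko group $\HaJ$ & $2$\\
\hline
\end{tabular}
\end{center}
Moreover, one has $8/5\le 4w(\Sigma)/5<15/8$.
\end{theorem}

\begin{proof}
The inequality implies exceptionality by the criterion recalled above. The groups in the table, with their embeddings, are those found in \cite[Theorems~4.1, 4.2, 4.13 and 5.6]{CS11a} and \cite{CS11b}. Their thresholds are given by Lemma~\ref{lemma:low} and Theorems~\ref{theorem:4}, \ref{theorem:5}, \ref{theorem:HaJ} and~\ref{theorem:A7}.
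\end{proof}

\begin{corollary}
In Theorem~\ref{theorem:CS} one can replace $(n+2)/(n+1)$ by $2$, $4/3$, $36/19$ and $3/2$ for $n=1,2,3$ and $4$, respectively. The first three constants are optimal.
\end{corollary}

Every finite subgroup of $\PGL_{n+1}(\C)$ is the image of a finite group without reflections, so we also obtain the following.

\begin{corollary}
For $n\le 6$, no finite group $\bar G$ satisfies $1<\alpha_{\bar G}(\P^n)<4/3$. The largest value of $\alpha_{\bar G}(\P^3)$ for a finite group $\bar G$ is $5/2$.
\end{corollary}

If $d$ is the least degree of a semi-invariant of $G$, then $\lct(\P^n,\bar G)\le d/(n+1)$. The table shows that this inequality is strict for $\A_6$ and $\PSp$ acting on $\P^3$, and for both groups acting on $\P^4$.

\begin{remark}
Three entries of the table are not determined numerically. In particular, for $n=4$ we only prove that the optimal constant in Theorem~\ref{theorem:CS} lies in $[3/2,15/8)$. We make no claim for $n\ge 7$.
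\end{remark}

The rows with $n\le 2$ are essentially known (cf. \cite{Ch08}). For $n\ge 3$ we start from the method of \cite{CS11a,CS11b,CS14}, which combines Nadel vanishing and subadjunction with representation theory. In our range of degrees, log canonical centers sometimes do exist. We classify them and then pass to their Waldschmidt constants. For $\A_6$ this uses the geometry of six lines developed in \cite{To33,CS14,CS16}.

Section~\ref{section:preliminaries} contains the general tools. Sections~\ref{section:4}, \ref{section:5} and~\ref{section:6} treat singularities of dimension $4$, $5$ and $6$. We write $\Z_k$ for a cyclic group, $Q_8$ for the quaternion group, and klt for Kawamata log terminal. Character tables and maximal subgroups are taken from \cite{Atlas}.

\section{Preliminaries}
\label{section:preliminaries}

Put $V=\C^{n+1}$ and $R_k=H^0(\OO_{\P^n}(k))$. For a closed subset $Z\subset\P^n$ with its reduced structure, put
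$$
I_k=H^0\big(\mathcal I_Z(k)\big),\quad q_k=\dim I_k,\quad M_k=H^0\big(\OO_Z(k)\big),\quad P(k)=\chi\big(\OO_Z(k)\big).
$$
The notation of the next lemma is used throughout the paper.

\begin{lemma}[{cf. \cite[\S2]{CS11a}}]
\label{lemma:center}
Let $c>n+1$ be a rational number such that $\mu(\bar G)<c$, and put $k_0=\lceil c\rceil-n-1$. There is a $\bar G$-invariant effective $\Q$-divisor $D$ of degree $d<c$ whose non-klt locus $Z$ is a disjoint union of $r\ge 1$ irreducible varieties, transitively permuted by $\bar G$, with the following properties. Let $S$ be a component of $Z$, of dimension $e$ and degree $\delta$.
\begin{itemize}
\item[(i)] For $k\ge k_0$ the sheaves $\mathcal I_Z(k)$ and $\OO_Z(k)$ have no higher cohomology, so that $R_k\cong I_k\oplus M_k$ and $\dim M_k=P(k)$. The set $Z$ is cut out by forms of degree $k_0+n$.
\item[(ii)] The variety $S$ is normal and has rational singularities. If $e\ge 1$, then the genus $g$ of its general curve section satisfies $2g-2<(c-n-2+e)\delta$.
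\item[(iii)] If $G$ has no semi-invariants of degree less than $c$, then $e\le n-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an invariant non-klt divisor of degree less than $c$ and scale it to be log canonical but not klt. By \cite[Lemma~2.8]{CS11a}, an arbitrarily small increase of the degree gives an invariant log canonical $D$ whose log canonical centers are the translates of one minimal center $S$. These translates are disjoint, and the multiplier ideal of $D$ is $\mathcal I_Z$. So (i) follows from Nadel vanishing \cite[Theorem~9.4.8]{La04} and Castelnuovo--Mumford regularity. By \cite[Theorem~1]{Ka98}, the variety $S$ is normal with rational singularities, and for rational $\epsilon>0$ one has $K_S+B\sim_\Q(d+\epsilon-n-1)H|_S$, where $B$ is effective and $H$ is a hyperplane. Adjunction gives (ii). If $e=n-1$, then $D\ge Z$, which gives (iii).
\end{proof}

If $Z$ is $\bar G$-invariant of pure codimension $s$, then summing divisors over the group gives
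\begin{equation}
\label{equation:upper}
\mu(\bar G)\le s\,w(Z),
\end{equation}
because multiplicity $s$ along $Z$ makes a pair non-klt. The following well-known observation gives a partial converse.

\begin{lemma}
\label{lemma:local}
Let $\Gamma\subset\bar G$ fix a point $p\in\P^n$, and suppose that its action on the projectivized tangent space at $p$ has $\lct\ge 1$. If $D$ is a $\Gamma$-invariant effective $\Q$-divisor and $(\P^n,D)$ is not klt at $p$, then $\mult_pD\ge n$.
\end{lemma}

\begin{proof}
Suppose that $m=\mult_pD<n$. Let $X$ be the blow up of $p$, with exceptional divisor $E$, and let $\tilde D$ be the proper transform of $D$. The divisor $\tilde D|_E$ is invariant of degree $m<n$, so $(E,\tilde D|_E)$ is klt. By inversion of adjunction \cite[Theorem~7.5]{Ko97}, the pair $(X,E+\tilde D)$ is purely log terminal near $E$. Hence $(X,(m-n+1)E+\tilde D)$ is klt near $E$, a contradiction.
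\end{proof}

\begin{remark}
\label{remark:classical}
We use three classical facts.
\begin{itemize}
\item[(a)] If a group $\Gamma$ acts faithfully on a curve of genus $g\ge 2$, then $|\Gamma|=84(g-1)$ or $|\Gamma|\le 48(g-1)$ (Hurwitz).
\item[(b)] The maximal ideal $\mathfrak m$ of a rational surface singularity of multiplicity $m$ satisfies $\dim\mathfrak m^k/\mathfrak m^{k+1}=mk+1$ (see \cite{Ar66}).
\item[(c)] Let $Z\subset\P^n$ be irreducible and non-degenerate, of degree $\delta$ and codimension $s$, and let $h_Z(k)$ be the rank of $R_k\to M_k$. For a general hyperplane $H$ one has $h_Z(k)-h_Z(k-1)\ge h_{Z\cap H}(k)$. A general zero-dimensional linear section of $Z$ has $h(k)\ge\min(\delta,sk+1)$ (see \cite[Chapter~3]{Ha82}).
\end{itemize}
\end{remark}

\begin{lemma}
\label{lemma:low}
The values in Theorem~\ref{theorem:main} are correct for $n\le 2$.
\end{lemma}

\begin{proof}
For $n=1$ the number $\mu(\bar G)$ is the least length of an orbit. For the Klein group, use Theorem~\ref{theorem:CS} and the invariant quartic. For the other three groups the least degree of a semi-invariant is $6$ (see \cite{YY93}). If $\mu(\bar G)<6$, then Lemma~\ref{lemma:center} gives an orbit $Z$ of length $10-q_3$. The subgroups of $\A_6$ of index at most $10$ fix no point. For the remaining two groups, the twelve points with non-trivial stabilizer in $\Z_3^2$ form one orbit. Hence $|Z|=9$ and $q_3=1$, which gives a semi-invariant cubic, a contradiction.
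\end{proof}

\section{Four-dimensional case}
\label{section:4}

Let $G\subset\SL_4(\C)$ be one of the eight groups of \cite[Lemma~4.12]{CS11a}. As recorded in the proof of that lemma, the least degree of a semi-invariant is $12$ if $\bar G\cong\PSp$, and is $8$ otherwise.

\begin{theorem}
\label{theorem:4}
One has $\mu(\A_6)=144/19$ and $\mu(\PSp)=10$. For the other six groups one has $\mu(\bar G)=8$.
\end{theorem}

This is the combination of Lemmas~\ref{lemma:Heisenberg}, \ref{lemma:six-lines}, \ref{lemma:A6} and~\ref{lemma:PSp} below. Note that if Lemma~\ref{lemma:center} applies with $c\le 8$, then either $Z$ is an orbit of length at most $35$, or $Z$ is a smooth curve and
\begin{equation}
\label{equation:curve}
2r\delta<r(4\delta-g+1)=P(4)\le 35.
\end{equation}

\begin{lemma}
\label{lemma:Heisenberg}
If $\bar G$ is one of the four extensions of $\HH=\Z_2^4$, then $\mu(\bar G)=8$.
\end{lemma}

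\begin{proof}
It is enough to show that $\mu(\bar G)\ge 8$ for the smallest group, for which $\bar G/\HH\cong\A_5$. Suppose not, and take $c=8$. The space $W=R_4^{\HH}$ is spanned by $\sum x_i^4$, $x_0x_1x_2x_3$ and the three forms $x_i^2x_j^2+x_k^2x_l^2$ with $\{i,j,k,l\}=\{0,1,2,3\}$. It has no base points, and it is an irreducible representation of $\A_5$ (see the proof of \cite[Lemma~4.12]{CS11a}). Therefore $M_4^{\HH}\cong W$. Recall that the normalizer of $\HH$ acts on $W$ and on $\HH$ through $\SS_6\cong\mathrm{Sp}_4(\F_2)$. In this group, non-zero vectors and Lagrangian planes have stabilizers isomorphic to $\SS_4\times\Z_2$.

Suppose that $Z$ is finite. It consists of $\dim W=5$ orbits of $\HH$. These have length $4$, since $|Z|\le 35$ and $\HH$ is irreducible. Thus $W$ is induced from the character by which $\A_4$ acts on the invariant sections of $\OO(4)$ over one such orbit. This orbit is the fixed locus of a Lagrangian subgroup of $\HH$. So the character extends to $\SS_4\times\Z_2$, and is therefore trivial on $\A_4$. This contradicts the irreducibility of $W$.

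Hence $Z$ is a curve. Each involution in $\HH$ fixes two lines, which are interchanged by $\HH$, and has at least five conjugates in $\bar G$. If $Z$ contained such a line, we would get $P(4)\ge 50$. So $\HH$ acts generically freely on $Z$. The sheaf $\OO_Z(4)$ descends to an ample base point free line bundle $L$ on $Y=Z/\HH$, with $h^0(L)=5$ and $\deg L=r\delta/4\le 4$. The components of $Y$ contribute equally to $h^0(L)$, and each contributes at least $2$. Thus $Y$ is connected, which forces $Y\cong\P^1$ and $r\delta=16$.

Since $Z$ is smooth, its points have stabilizers of order at most $2$ in $\HH$. So $-2\chi(\OO_Z)=-32+8b$, where $b$ is the number of branch points. Then $P(4)=64+\chi(\OO_Z)$ is divisible by $4$, whereas $32<P(4)\le 35$ by \eqref{equation:curve}.
\end{proof}

In the four-dimensional representation of $2.\A_6$, the two classes of elements of order $3$ have traces $1$ and $-2$, and the elements of order $5$ have trace $-1$. One class of subgroups $2.\A_5$ acts irreducibly. For the other class one has $V=U\oplus U'$, where $U$ and $U'$ are the two different two-dimensional irreducible representations. The orbits of $\P(U)$ and $\P(U')$ are the only two $\A_6$-invariant sextuples of lines, and each consists of disjoint lines (see \cite{CS16}). Neither sextuple is invariant under $\SS_6$, since $\SS_5\not\subset\PGL_2(\C)$. So $\SS_6$ interchanges them. Neither is invariant under $\A_7$, which has no subgroup of index~$6$.

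\begin{lemma}[{cf. \cite[\S4]{CS14}}]
\label{lemma:six-lines}
Let $\bar G$ be $\A_6$, $\SS_6$ or $\A_7$, and suppose that $\mu(\bar G)<c\le 8$. Then $Z$ is one of the two sextuples. In particular, $\mu(\SS_6)=\mu(\A_7)=8$.
\end{lemma}

\begin{proof}
A subgroup of $\A_6$ of index at most $35$ contains $\Z_2^2$ or $\Z_3^2\rtimes\Z_2$. The first group lifts to $Q_8$, so it fixes no point. A fixed point of the second would give a non-zero $\Z_3^2$-invariant vector in $V$, and the traces above show that there is none. Thus $Z$ is a curve.

Since $h^0(\OO_S(4))\ge 5$, we have $r\le 7$. If $S$ is not $\A_6$-invariant, then $r\ge 6$ and $h^0(\OO_S(4))=5$, so $S$ is a line. As $\A_6$ preserves no line, $Z$ is then a sextuple.

Suppose that $S$ is $\A_6$-invariant. The action on $S$ is faithful, so $g\ge 2$. By \eqref{equation:curve} we have $g-1<2\delta\le 34$ and $4\delta-g+1\le 35$. The sheaf $\OO_S(2)$ is $\A_6$-linearized, so it has an invariant rational section. Hence $2\delta$ is divisible by the greatest common divisor $N$ of the lengths of the orbits in $S$. The Riemann--Hurwitz formula shows that $S/\A_6\cong\P^1$ and leaves the following cases.
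\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
branching & $2,4,5$ & $2,5,5$ & $3,3,4$ & $3,3,5$ & $3,4,4$ & $2,2,2,3$\\
\hline
$g-1$ & $9$ & $18$ & $15$ & $24$ & $30$ & $30$\\
\hline
$N$ & $18$ & $36$ & $30$ & $24$ & $30$ & $60$\\
\hline
\end{tabular}
\end{center}
Only $g=10$, $\delta=9$ satisfies all the conditions. Then $h^0(\OO_S(3))=18$, so $S$ lies on a cubic. The cubics through $S$ form a faithful representation of $2.\A_6$, which has dimension at least $4$. On the other hand, $S$ lies on no quadric, since such a quadric would be unique and hence invariant. So $S$ is a complete intersection of two cubics, and the cubics through it form only a pencil. This is a contradiction.
\end{proof}

For six general lines the next equality is proved in \cite{DHRST}. We need it for a special sextuple.

\begin{lemma}
\label{lemma:Todd}
An $\A_6$-invariant sextuple of lines $Z$ has $w(Z)=72/19$.
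\end{lemma}

\begin{proof}
Let $X$ be the blow up of $Z$, let $E$ be the sum of the exceptional divisors, and let $H$ be the pull-back of a plane. Then $-K_X=4H-E$, $-K_X^3=4$ and $K_X^2\cdot E=36$. We use the following special case of Todd's construction, established in \cite[\S5]{CS16}: the linear system $|-K_X|$ defines an $\A_6$-equivariant birational morphism onto the nodal $\SS_6$-invariant quartic threefold
$$
\sum_{i=0}^5y_i=\sum_{i=0}^5y_i^4-\frac{7}{10}\Big(\sum_{i=0}^5y_i^2\Big)^2=0.
$$
This morphism is crepant and its target is terminal, so it is small. Hence a transposition of coordinates induces a birational involution $\tau$ of $X$ that is an isomorphism in codimension one and normalizes $\A_6$.

The involution $\tau$ acts on $\mathrm{Pic}(X)^{\A_6}=\Z H\oplus\Z E$, preserving $K_X$ and the degree $A\mapsto K_X^2\cdot A$. This action is not trivial: otherwise $\tau$ would be a projective transformation, and $Z$ would be $\SS_6$-invariant. So $\tau$ acts by $-1$ on classes of degree zero, and
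$$
\tau^*E\sim -18K_X-E\sim 72H-19E.
$$
Since $E$ is effective and not big, the same holds for $72H-19E$.
\end{proof}

\begin{lemma}
\label{lemma:A6}
One has $\mu(\A_6)=144/19$.
\end{lemma}

\begin{proof}
By \eqref{equation:upper} and Lemma~\ref{lemma:Todd}, we have $\mu(\A_6)\le 144/19<8$. Take any rational $c$ with $\mu(\A_6)<c\le 8$. Then $Z$ is a sextuple of lines. Let $m$ be the multiplicity of $D$ along them. It suffices to prove that $m\ge 2$, for then $c>d\ge 144/19$.

Suppose that $m<2$. Blow up the line $S=\P(U)$. The exceptional divisor is $E_1=\P(U)\times\P(U')$. Let $f$ and $f'$ be fibers of its projections to $\P(U)$ and $\P(U')$, respectively. The proper transform $\tilde D$ satisfies $\tilde D\cdot f=m$ and $\tilde D\cdot f'=d-m$. The boundary $(m-1)E_1+\tilde D$ is not klt over the general point of $S$. By inversion of adjunction, $\tilde D|_{E_1}$ contains, with coefficient at least $1$, a curve $C$ that dominates $S$. So $m\ge 1$. Since $m<2$, this curve is unique and $C\cdot f=1$.

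Thus $C$ is the graph of an $\A_5$-equivariant map $\P(U)\to\P(U')$ of degree $j=C\cdot f'$, and $U'\subset\mathrm{Sym}^jU$. The number $j$ is odd. For $j=1,3,5$ the representation $\mathrm{Sym}^jU$ is irreducible and differs from $U'$. Hence $d-m\ge j\ge 7$ and $d\ge 8$, a contradiction.
\end{proof}

Now let $\bar G=\PSp$, and let $\omega$ be a primitive cube root of unity. This group has an orbit $\Omega$ of length $40$, the Witting configuration (see \cite{Co91}). In suitable unitary coordinates it consists of the coordinate points and the points
$$
(0:1:-\omega^a:\omega^b),\ (-\omega^a:0:1:\omega^b),\ (1:-\omega^a:0:\omega^b),\ (1:\omega^a:\omega^b:0).
$$
The stabilizer $3^{1+2}\rtimes\SL_2(\F_3)$ of a point of $\Omega$ fixes no other point of $\P^3$, and acts on the projectivized tangent space as the Hessian group.

Waldschmidt constants of configurations of this kind are studied in \cite{CHS25,HHK26}, and we claim no novelty for the next lemma. We include a proof by restriction to a plane, a technique that is also used in those papers.

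\begin{lemma}
\label{lemma:Witting}
One has $w(\Omega)=10/3$.
\end{lemma}

\begin{proof}
The $40$ planes orthogonal to the points of $\Omega$ form a divisor with multiplicity $12$ along $\Omega$. So $w(\Omega)\le 10/3$. Suppose that an invariant effective $\Q$-divisor $B$ has degree $d$ and multiplicity $m$ along $\Omega$, where $3d<10m$. Subtracting a multiple of the sum of the planes does not change $3d-10m$. So we may assume that $B$ does not contain the plane $\Pi=\{x_3=0\}$.

If a line contains four points of $\Omega$ and $B$ has multiplicity $k$ along it, then restriction to a general plane through the line gives $d-k\ge 4(m-k)$. So $k\ge\kappa=(4m-d)/3$. Nine such lines pass through $(0:0:0:1)$, and they meet $\Pi$ in the base points of the Hesse pencil. The set $\Omega\cap\Pi$ consists of the twelve vertices of the four triangles in this pencil.

Blow up these $21$ points of $\Pi$. Let $h$ be the class of a line, and let $u$ and $v$ be the sums of the exceptional curves over the vertices and over the base points, respectively. Then $dh-mu-\kappa v$ is effective. Put $N=12h-3u-2v$, so that
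$$
6N=3(12h-2u-4v)+4(9h-3u).
$$
The first bracket is the sum of the twelve sides of the triangles, each of which contains two vertices and three base points. The second is the sum of the nine lines $x_i=\omega^ax_j$, each of which contains four vertices and no base points. The class $N$ has degree zero on all these curves, so it is nef. Therefore
$$
0\le N\cdot(dh-mu-\kappa v)=12d-36m-18\kappa=6(3d-10m),
$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:PSp}
One has $\mu(\PSp)=10$.
\end{lemma}

\begin{proof}
By \eqref{equation:upper} we have $\mu(\bar G)\le 10$. Suppose that the inequality is strict, and take $c=10$. Then $e\le 1$ and $P(6)\le 84$. The maximal subgroups of $\bar G$ have indices $27$, $36$, $40$, $40$ and $45$.

If $Z$ is a curve, then $7r\le 84$, so $r=1$. Also $g-1<3\delta<6\delta-g+1\le 84$. The simple group $\bar G$ of order $25920$ cannot act faithfully on such a curve.

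So $Z$ is an orbit of length at most $84$. A subgroup of index at most $84$ either is the stabilizer of a point of $\Omega$, or contains one of the groups $\Z_2^4$, $\A_6$, $\Z_3^3\rtimes\A_4$ (with faithful action of $\A_4$) and $2^{1+4}$. None of these four groups embeds into $\GL_3(\C)$, so none fixes a point. Hence $Z=\Omega$. By Lemmas~\ref{lemma:local} and~\ref{lemma:low}, the multiplicity of $D$ along $\Omega$ is at least $3$. Then $d\ge 10$ by Lemma~\ref{lemma:Witting}, a contradiction.
\end{proof}

\section{Five-dimensional case}
\label{section:5}

Let $x_j$, $j\in\F_5$, be coordinates on $\P^4$, and let $\zeta$ be a primitive fifth root of unity. In this section $\HH\cong\Z_5^2$ is the group generated by $x_j\mapsto x_{j+1}$ and $x_j\mapsto\zeta^jx_j$. Let $\Gamma_{3000}=\HH\rtimes\SL_2(\F_5)$ be its normalizer in $\PGL_5(\C)$, and let $\Gamma_{600}=\HH\rtimes\SL_2(\F_3)$ be a subgroup of index $5$. The set $\Sigma$ consists of the coordinate points and the $25$ points given by the vectors $p_{a,b}=(\zeta^{aj^2+bj})_{j\in\F_5}$.

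\begin{theorem}
\label{theorem:5}
One has $15/2\le\mu(\Gamma_{600})\le\mu(\Gamma_{3000})$ and
$$
8\le\mu(\Gamma_{3000})=4w(\Sigma)\le 4\sqrt[4]{30}<75/8.
$$
\end{theorem}

Let $\bar G$ be one of these two groups. It permutes the non-trivial elements of $\HH$ transitively. So $\HH$ is a minimal normal subgroup and $\Sigma$ is one orbit. We need two facts from \cite{HM73} (see \cite[Corollary~A.2 and the proof of Lemma~5.4]{CS11a}). If $5\nmid k$, then all subrepresentations of $R_k$ have dimension divisible by $5$. The space $R_5^{\HH}$ is a sum of two irreducible three-dimensional representations of $\bar G$. In particular, there are no semi-invariants of degree less than $10$.

\begin{remark}
\label{remark:elliptic}
The group $\HH\rtimes Q_8$ has no action on an elliptic curve that is faithful on $\HH$. Indeed, $\HH$ would act by translations, so $Q_8$ would act on $\HH$ through a cyclic group.
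\end{remark}

\begin{lemma}
\label{lemma:HM-centers}
Suppose that $\mu(\bar G)<c\le 10$ and $Z\ne\Sigma$. Then $\bar G=\Gamma_{600}$. Moreover, either $Z$ consists of $75$ points, or $Z$ is a curve and $c>15/2$.
\end{lemma}

\begin{proof}
We have $e\le 2$. Suppose first that $Z$ contains a point $p\in\Sigma$, so that $e\ge 1$. The stabilizer of $p$ contains $\Z_5\rtimes\Z_4$. The cotangent space of $\P^4$ at $p$ is the sum of the four non-trivial characters of $\Z_5$, and $\Z_4$ permutes them transitively. So $Z$ has embedding dimension $4$ at $p$. Then $Z$ is a surface, and $\dim\mathfrak m^2/\mathfrak m^3=7$ by Remark~\ref{remark:classical}(b). But in $\mathfrak m^2/\mathfrak m^3$ the trivial character of $\Z_5$ occurs at most twice, and the other four occur equally often. This is a contradiction.

Thus $\HH$ acts freely on $Z$, and $P(5)=25\dim M_5^{\HH}\in\{75,150\}$. Since $\dim R_5=126$, we get
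$$
P(5)=75.
$$
If $Z$ is finite, it consists of three $\HH$-orbits, which is impossible for $\Gamma_{3000}$. Assume that $e\ge 1$. The polynomial $2P\in\Z[k]$ has degree at most $2$ and has four roots modulo $5$. So its coefficients are divisible by $5$.

Suppose that $e=2$. Any two surfaces in $\P^4$ meet, so $r=1$. Since
$$
P(k)=\delta\,\frac{k(k+1)}{2}-(g-1)k+\chi(\OO_Z),
$$
both $\delta$ and $g-1$ are divisible by $5$. If $\delta\ge 10$, then Remark~\ref{remark:classical}(c) gives
$$
P(5)\ge\sum_{i=0}^5(6-i)\min(10,2i+1)=90.
$$
Hence $\delta=5$. A non-degenerate quintic curve in $\P^3$ has genus at most $2$, so $g=1$ and $\chi(\OO_Z)=0$. The degree of $K_Z$ is $-5$ and $Z$ has rational singularities, so $Z$ is birationally ruled over an elliptic curve. The group $\bar G$ acts on this curve. The action of $\HH$ on it is faithful, because $\HH$ is minimal normal and does not embed into $\PGL_2(\C)$. This contradicts Remark~\ref{remark:elliptic}.

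So $e=1$. Put $\Delta=r\delta$. Then $5\mid\Delta$ and $r(g-1)=5\Delta-75$. Lemma~\ref{lemma:center}(ii) gives
\begin{equation}
\label{equation:HM-curve}
10\Delta-150<(c-5)\Delta,
\end{equation}
so $\Delta\le 25$. If $g=0$, then $\HH$ permutes the components freely and $P(5)\ge 150$. Hence $g\ge 1$, $\delta\ge 3$ and $r\le 8$. Since $\HH$ does not embed into $\SS_8$, it preserves each component. So $S$ is non-degenerate, and its stabilizer acts on it faithfully. This stabilizer contains a conjugate of $\HH\rtimes Q_8$, because $r$ divides $75$. Thus $g\ge 2$ by Remark~\ref{remark:elliptic}, and $\Delta\in\{20,25\}$. Now \eqref{equation:HM-curve} gives $c>15/2$. For $\bar G=\Gamma_{3000}$ the stabilizer of $S$ would have order $120(g-1)$ or $60(g-1)$, contrary to Remark~\ref{remark:classical}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:5}]
The equations
\begin{equation}
\label{equation:anisotropic}
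i+j+l=i^2+j^2+l^2=0
\end{equation}
have only the zero solution over $\F_5$. Hence every cubic form $f$ satisfies
$$
\sum_{a,b}f(p_{a,b})=25f(1,0,0,0,0).
$$
So the restriction map $R_3\to H^0(\OO_\Sigma(3))$ is not surjective. The same is true for any set of $75$ points, since $\dim R_3=35$. Apply Lemmas~\ref{lemma:center}(i) and~\ref{lemma:HM-centers} with $c=15/2$ to $\Gamma_{600}$, and with $c=8$ to $\Gamma_{3000}$. In both cases $k_0=3$, and we obtain the two lower bounds.

Counting conditions gives $w(\Sigma)\le\sqrt[4]{30}$. So $\mu(\Gamma_{3000})\le 4w(\Sigma)<10$ by \eqref{equation:upper}. Take any rational $c$ with $\mu(\Gamma_{3000})<c\le 10$. Then $Z=\Sigma$ by Lemma~\ref{lemma:HM-centers}. The stabilizer of $(1:0:0:0:0)$ contains the solvable group $\Gamma$ generated by
$$
x_j\mapsto\zeta^jx_j,\qquad x_j\mapsto\zeta^{j^2}x_j,\qquad x_j\mapsto x_{2j}.
$$
It acts irreducibly on the tangent space, which has coordinates $x_1,\ldots,x_4$. The weight $(a,b)\in\F_5^2$ of a semi-invariant of $\Gamma$ with respect to the first two generators satisfies $(a,b)=(2a,4b)$, so it is zero. By \eqref{equation:anisotropic}, no monomial in $x_1,\ldots,x_4$ of degree $1$, $2$ or $3$ has weight zero. By \cite[Corollary~4.4]{CS11a}, an irreducible group acting on $\P^3$ that is not $\A_5$ and has no semi-invariants of degree at most $3$ has $\lct\ge 1$. So Lemma~\ref{lemma:local} shows that $D$ has multiplicity at least $4$ along $\Sigma$, and $c>d\ge 4w(\Sigma)$.
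\end{proof}

\section{Six-dimensional case}
\label{section:6}

Let $G\subset\SL_6(\C)$ be $2.\HaJ$ or $6.\A_7$. In both cases the least degree of a semi-invariant is $12$ (see \cite[\S3]{CS11b}), so $\mu(\bar G)\le 12$. We denote irreducible representations by their dimensions in boldface.

\begin{theorem}
\label{theorem:HaJ}
One has $\mu(\HaJ)=12$.
\end{theorem}

Let $G=2.\HaJ$. This group preserves a symplectic form on $V$, and $R_5$ is irreducible (see \cite[\S4]{CS11b}). Expanding $\det(1-t\gamma)^{-1}$ for $\gamma\in G$ gives the following character values, where $b=(-1\pm\sqrt5)/2$. The row $R_1$ specifies the lift of each class, and the characters of $R_6$ and $R_7$ vanish on the omitted classes.
\begin{center}\scriptsize\setlength{\tabcolsep}{3pt}\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|ccccccccccccc|}
\hline
 & 1A & 2A & 2B & 3A & 3B & 4A & 5A,B & 5C,D & 6A & 6B & 7A & 12A & 15A,B\\
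\hline
$R_1$ & $6$ & $2$ & $0$ & $-3$ & $0$ & $2$ & $-2b$ & $-2-b$ & $-1$ & $0$ & $-1$ & $-1$ & $b$\\
$R_6$ & $462$ & $30$ & $-10$ & $3$ & $3$ & $2$ & $-4b$ & $-4-2b$ & $3$ & $-1$ & $0$ & $-1$ & $-b$\\
$R_7$ & $792$ & $40$ & $0$ & $-18$ & $0$ & $0$ & $6-2b$ & $4+4b$ & $-2$ & $0$ & $1$ & $0$ & $b$\\
\hline
\end{tabular}
\end{center}
Comparison with \cite{Atlas} gives
\begin{equation}
\label{equation:HaJ}
R_6=\mathbf{63}\oplus\mathbf{175}\oplus\mathbf{224},\qquad
R_7=\mathbf{64}\oplus\mathbf{126}\oplus\mathbf{252}\oplus\mathbf{350}.
\end{equation}
The involutions of trace $2$ form one conjugacy class in $G$. Their traces on the summands in \eqref{equation:HaJ} are $15,15,0$ and $0,10,20,10$, respectively. Call a line $\P(U)\subset\P^5$ \emph{special} if $U$ is the $(-1)$-eigenspace of such an involution.

\begin{lemma}
\label{lemma:special}
The stabilizer of a special line $\P(U)$ acts on it as $\A_5$. There is an extraspecial subgroup $E\cong 2^{1+4}_-$ of $G$ that acts trivially on $U$, and faithfully and irreducibly on $U^\perp$.
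\end{lemma}

\begin{proof}
The stabilizer in $\HaJ$ is the centralizer $2^{1+4}_-\rtimes\A_5$ of the involution, which is a perfect maximal subgroup of odd index. Its image in $\PGL(U)$ is trivial or $\A_5$. Its preimage in $G$ acts on $U$ through $\SL(U)$. If this action were by $\pm1$, the extension $2.\HaJ$ would split over a subgroup of odd index, and hence would split. So the image in $\SL(U)$ is $2.\A_5$, and we take $E$ to be the kernel. A faithful four-dimensional representation of $E$ is irreducible.
\end{proof}

Suppose that $\mu(\HaJ)<12$, and take $c=12$, so that $k_0=6$ and $e\le 3$. Since $P(6)\ge\dim M_5\ge 252$, the decomposition \eqref{equation:HaJ} gives
\begin{equation}
\label{equation:P6}
P(6)\in\{63+224,\ 175+224,\ 462\}.
\end{equation}
The number $r$ divides $P(6)$ and $|\HaJ|=604800$, so $r\le 42$. Proper subgroups of $\HaJ$ have index at least $100$. Hence $r=1$ and $e\ge 1$. If $e=1$, then $g-1<6\delta-g+1\le 462$, and $\HaJ$ cannot act faithfully on such a curve. So $e\in\{2,3\}$.

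\begin{lemma}
\label{lemma:disjoint}
The variety $Z$ is disjoint from all special lines.
\end{lemma}

\begin{proof}
Suppose that $Z$ meets a special line $\ell=\P(U)$. The orbits of $\A_5$ on $\ell$ have length at least $12$, and $Z$ is cut out by forms of degree $11$. So $\ell\subset Z$. For $p\in\ell$, the representation of $E$ on $T_p\P^5$ is $\mathbf 1\oplus\mathbf 4$. If $e=2$, then $Z$ is smooth at a general point $p\in\ell$, and $T_pZ$ is a two-dimensional subrepresentation, which is impossible.

If $e=3$, cut $Z$ by a general hyperplane containing $\P(U^\perp)$. We get an $E$-invariant surface that has a rational singularity at its point on $\ell$. The cotangent space of the hyperplane at this point is irreducible, so the surface has embedding dimension $4$ there. By Remark~\ref{remark:classical}(b) we have $\dim\mathfrak m^3/\mathfrak m^4=10$. But the center of $E$ acts on this space by $-1$, so its dimension is divisible by $4$.
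\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:HaJ}]
Take a special line $\P(V_3)$ and its group $E$, with central involution $z$. Choose a non-central involution $\sigma\in E$. Both $\sigma$ and $\sigma z$ have trace $2$. Let $V_1$ and $V_2$ be their $(-1)$-eigenspaces. Then $V=V_1\oplus V_2\oplus V_3$, and the three lines $\ell_i=\P(V_i)$ are special. The centralizer of $\sigma$ in $E$ is $\langle\sigma\rangle\times Q_8$, where $Q_8$ acts trivially on $V_3$ and freely on $V_2\setminus\{0\}$. Put $\Lambda=\P(V_2\oplus V_3)$.

Let $t(k)$ be the trace of $\sigma$ on $\sum(-1)^iH^i(\OO_Z(k))$. By Lemma~\ref{lemma:disjoint}, the projection from $\ell_1$ is a finite $\sigma$-invariant morphism $Z\to\Lambda$. Splitting the direct image of $\OO_Z$ into eigensheaves, we see that $t$ is a polynomial. By \eqref{equation:HaJ} and \eqref{equation:P6},
\begin{equation}
\label{equation:traces}
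t(6)\in\{15,30\},\qquad t(7)\in\{0,10,20,30,40\}.
\end{equation}

We claim that $\dim(Z\cap\Lambda)=e-2$. The intersection contains no surface, because it misses $\ell_2$. So suppose that $e=2$ and that the union $C$ of the curves in $Z\cap\Lambda$ is not empty. A general plane in $\Lambda$ through $\ell_2$ is $Q_8$-invariant, and meets $C$ in $\deg C$ distinct points outside $\ell_2\cup\ell_3$. The group $Q_8$ permutes them freely, so $8\mid\deg C$. A general hyperplane through $\ell_1$ cuts $Z$ in a smooth curve on which $\sigma$ has exactly $\deg C$ fixed points. The holomorphic Lefschetz formula on this curve gives $t(7)-t(6)=\frac12\deg C$. By \eqref{equation:traces}, the left hand side is not a positive multiple of $4$. This proves the claim.

The variety $Z$ is Cohen--Macaulay, so the two linear equations of $\Lambda$ form a regular sequence on it. The involution $\sigma$ multiplies both by $-1$, and acts trivially on $\OO_\Lambda(k)$. The Koszul complex therefore gives
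$$
t(k)+2t(k-1)+t(k-2)=\chi\big(\OO_{Z\cap\Lambda}(k)\big)=P(k)-2P(k-1)+P(k-2).
$$
Thus $t$ has degree $e-2$, and the left hand side equals $4t(k-1)$.

If $e=2$, then $t$ is the constant $\delta/4$. So $t=30$, $\delta=120$ and $P(6)=462$. By Lemma~\ref{lemma:center}(ii),
$$
P(7)-P(6)=7\delta-g+1>\tfrac72\delta=420,
$$
which contradicts $P(7)\le 792$.

If $e=3$, then $4t(k-1)=k\delta-g+1$. So $\delta=4(t(7)-t(6))$, and $4t(7)=8\delta-g+1>4\delta$ by Lemma~\ref{lemma:center}(ii). Hence $t(6)<t(7)<\frac43t(6)$, which contradicts \eqref{equation:traces}.
\end{proof}

It remains to treat the group $G=6.\A_7$.

\begin{theorem}
\label{theorem:A7}
If $G=6.\A_7$, then $\mu(\bar G)\ge 8$.
\end{theorem}

By \cite[\S4]{CS11b}, the representation $R_2$ is irreducible, and
$$
R_3=\mathbf{20}\oplus\mathbf{36},\qquad R_4=\mathbf 6\oplus\mathbf{15}\oplus\mathbf{15}'\oplus\mathbf{21}^{\oplus2}\oplus\mathbf{24}\oplus\mathbf{24}'.
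$$
There are five irreducible characters of $G$ with a given faithful central character. They take the following values on suitable lifts, and vanish on the other classes.
\begin{center}\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
1A & 4A & 5A & 7A,B\\
\hline
$6$ & $\pm\sqrt2$ & $1$ & $-1$\\
$24$ & $0$ & $-1$ & $(-1\pm\sqrt{-7})/2$\\
$36$ & $0$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
In particular, every subrepresentation of $R_5$ has dimension divisible by $6$. If $R_1$ has the values $(6,\sqrt2,1,-1)$, then $R_5$ has the values $(252,-2\sqrt2,2,0)$. Taking inner products, we obtain the following.
\begin{itemize}
\item[(A)] Only one six-dimensional irreducible representation $U$ occurs in $R_5$. It has multiplicity $2$, and $U\otimes R_1=\mathbf{15}\oplus\mathbf{21}$.
\item[(B)] Let $T\subset R_4$ be a subrepresentation. If $\dim T=6$, then $T\otimes R_1$ is irreducible. If $\dim T=15$, then $T\otimes R_1=\mathbf 6\oplus\mathbf{24}\oplus\mathbf{24}'\oplus\mathbf{36}$.
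\end{itemize}

\begin{lemma}
\label{lemma:growth}
For every $\bar G$-invariant closed subset $Z\subset\P^5$, the following hold:
\begin{itemize}
\item[(i)] if $q_4=6$, then $q_5\ge 36$;
\item[(ii)] $(q_4,q_5)\ne(15,66)$;
\item[(iii)] if $q_5<24$, then $q_6\ge 6q_5$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from (B). For the rest we use Macaulay's theorem \cite[\S4.2]{BH93}: among subspaces $T\subset R_k$ of given dimension, the lexicographic segment minimizes $\dim TR_1$. The minimum is $46$ for $15$ quartics, and is $21$ for $6$ quintics.

Suppose that $(q_4,q_5)=(15,66)$. By (A), the summands of $I_5$ have dimensions $6$, $24$ and $36$. Take an automorphism of $\C$ that fixes the characters of $R_1$ and $I_4$ and changes the sign of $\sqrt{-7}$. Since $I_4$ has multiplicity one in $R_4$, this automorphism fixes the character of $I_4R_1$. So $I_4R_1$ contains both $\mathbf{24}$ and $\mathbf{24}'$, or neither. As it lies in $I_5$, it contains neither. Then $\dim I_4R_1\le 42$ by (B), contrary to Macaulay's bound. This proves (ii).

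If $q_5<24$, then $I_5$ is a sum of copies of $U$. Suppose that the map $I_5\otimes R_1\to R_6$ is not injective. By (A), an irreducible subrepresentation of its kernel lies in $U_0\otimes R_1$ for some copy $U_0\subset I_5$ of $U$. So $\dim U_0R_1\le 21$, and Macaulay's bound is attained. By Gotzmann's persistence theorem \cite[\S4.3]{BH93}, the scheme defined by $U_0$ has the Hilbert polynomial of a quartic hypersurface. Then the forms in $U_0$ have a common factor, which gives a semi-invariant of degree at most $4$. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A7}]
Suppose that $\mu(\bar G)<8$, and take $c=8$. Then $k_0=2$, $e\le 3$, $P(2)=21$ and $P(3)\in\{36,56\}$. The number $r$ divides both $P(2)$ and $P(3)$, and $\A_7$ has no subgroup of index $3$. If $r=7$, then $h^0(\OO_S(2))=3$, so $S$ is a line and $P(3)=28$. Hence $r=1$ and $e\ge 1$.

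If $e=1$, then $\delta=P(3)-P(2)\in\{15,35\}$ and $21=2\delta-g+1>\delta$. So $g=10$, which contradicts Remark~\ref{remark:classical}(a). Thus $e\in\{2,3\}$.

If $e=3$, then $P(3)-P(2)\ge 22$ by Remark~\ref{remark:classical}(c). If $e=2$, then restriction to a curve section gives $21\le 1+(\delta+1)+(2\delta+1)$. So $\delta\ge 6$, and the same remark gives $P(3)-P(2)\ge 1+4+6+6=17$. In both cases $P(3)=56$, so that $q_2=q_3=0$.

Suppose that $e=2$. Taking differences of $P(k)=\dim R_k-q_k$, we get
$$
35=3\delta-g+1,\qquad q_4=35-\delta,\qquad q_5=21+3q_4.
$$
Since $-2\le 2g-2<3\delta$, we have $12\le\delta\le 23$. Since $3\mid q_4$ and $q_5$ is even, $q_4$ is $15$ or $21$. The first value is excluded by Lemma~\ref{lemma:growth}(ii). The second gives $\delta=14$ and $\chi(\OO_Z)=P(0)=3\delta-49=-7$. Then $Z$ is birationally ruled over a curve of genus $8$. This is impossible, because $\A_7$ acts faithfully neither on such a curve nor on $\P^1$.

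So $e=3$. Taking differences again, we get
$$
35-q_4=4\delta-g+1,\qquad q_5=21+3q_4-\delta,\qquad q_6=7+4q_5-6q_4.
$$
In particular, $3\mid\delta$. By Lemma~\ref{lemma:center}(ii), we have $2\delta<35-q_4$. The decomposition of $R_4$ leaves three cases.

If $q_4=0$, then $4\le q_5<24$ and $q_6=4q_5+7<6q_5$, contrary to Lemma~\ref{lemma:growth}(iii).

If $q_4=6$, then $4\delta+1\ge 29$. So $q_5=39-\delta\le 32$, contrary to Lemma~\ref{lemma:growth}(i).

If $q_4\ge 15$, then $\delta\in\{3,6,9\}$ and $g\ge 4\delta-19$. By Castelnuovo's bound, a non-degenerate curve in $\P^3$ of degree $3$, $6$ or $9$ has genus at most $0$, $4$ or $12$, respectively. So $\delta=3$ and $g=0$. Then $q_4=22$ is not divisible by $3$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar66} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

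\bibitem{BH93} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CHS25} S.~Calvo, J.~Huizenga, T.~Szemberg, \emph{Waldschmidt constants of symmetric sets of points in $\P^3$}, arXiv:2507.11888.

\bibitem{Ch08} I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem{CS11a} I.~Cheltsov, C.~Shramov, \emph{On exceptional quotient singularities}, Geom. Topol. \textbf{15} (2011), 1843--1882; numbering as in arXiv:0909.0918.

\bibitem{CS11b} I.~Cheltsov, C.~Shramov, \emph{Six-dimensional exceptional quotient singularities}, Math. Res. Lett. \textbf{18} (2011), 1121--1139.

\bibitem{CS14} I.~Cheltsov, C.~Shramov, \emph{Five embeddings of one simple group}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1289--1331.

\bibitem{CS16} I.~Cheltsov, C.~Shramov, \emph{Two rational nodal quartic 3-folds}, Quart. J. Math. \textbf{67} (2016), 573--601.

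\bibitem{Atlas} J.~Conway, R.~Curtis, S.~Norton, R.~Parker, R.~Wilson, \emph{Atlas of finite groups}, Clarendon Press, 1985.

\bibitem{Co91} H.\,S.\,M.~Coxeter, \emph{Regular complex polytopes}, 2nd ed., Cambridge University Press, 1991.

\bibitem{DHRST} M.~Dumnicki, B.~Harbourne, J.~Ro\'e, T.~Szemberg, H.~Tutaj-Gasi\'nska, \emph{Unexpected surfaces singular on lines in $\P^3$}, arXiv:1901.03725.

\bibitem{HHK26} K.~Hanumanthu, J.~Huizenga, J.~Kettinger, \L.~Merta, T.~Szemberg, J.~Szpond, \emph{Waldschmidt constants and invariant geometry for exceptional rank-four complex reflection groups}, arXiv:2611.13108.

\bibitem{Ha82} J.~Harris, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{HM73} G.~Horrocks, D.~Mumford, \emph{A rank $2$ vector bundle on $\P^4$ with $15{,}000$ symmetries}, Topology \textbf{12} (1973), 63--81.

\bibitem{Ka98} Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998), 893--899.

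\bibitem{Ko97} J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997), 221--287.

\bibitem{La04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{MP99} D.~Markushevich, Yu.~Prokhorov, \emph{Exceptional quotient singularities}, Amer. J. Math. \textbf{121} (1999), 1179--1189.

\bibitem{Sho00} V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci. \textbf{102} (2000), 3876--3932.

\bibitem{Ti87} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem{To33} J.\,A.~Todd, \emph{Configurations defined by six lines in space of three dimensions}, Proc. Cambridge Philos. Soc. \textbf{29} (1933), 52--68.

\bibitem{YY93} S.\,S.-T.~Yau, Y.~Yu, \emph{Gorenstein quotient singularities in dimension three}, Mem. Amer. Math. Soc. \textbf{105} (1993), no.~505.

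\end{thebibliography}

\end{document}
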